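\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theom}{Theorem}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZP}{\mathbb{Z}_{(P)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\Imot}{I^{\mathfrak{m}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Motivic multiple zeta values for $N=2,3,4,6,8$:\\
all Galois descents from one triangular matrix}
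\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N=2,3,4,6,8$, Glanois proved that an explicit family of motivic multiple zeta
values at $N$-th roots of unity is a basis adapted to the depth and to the level
filtration of each Galois descent, with $2$- or $3$-integral coordinates in the
depth-graded. We give a short proof of the whole statement. Pairing the family with
words in the generators of the motivic Lie algebra gives a matrix which does not
depend on the descent. Modulo $2$ or $3$ it is given by a product formula and is
triangular (by blocks if $N=8$). Each quotient by the level corresponds to a principal
submatrix, and the theorem follows by linear algebra.
\end{abstract}

\tableofcontents

\section{\textsc{Introduction}}

This note reproves the main theorem of Glanois \cite{Gl} on Galois descents for the
motivic fundamental groupoid of $\mathbb{G}_m\setminus\mu_N$. Throughout,
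$N\in\{2,3,4,6,8\}$, $\xi=e^{2\pi i/N}$ and $\cO_N=\Z[\xi]$. We put $P=2$ for
$N=2,4,8$ and $P=3$ for $N=3,6$. The localisation $\ZP$ is the ring written
$\Z_{1[P]}$ in \cite{Gl}.

The numbers under study are
\[
\zeta(x_1,\dots,x_p;\epsilon_1,\dots,\epsilon_p)=\sum_{0<n_1<\dots<n_p}
\frac{\epsilon_1^{n_1}\cdots\epsilon_p^{n_p}}{n_1^{x_1}\cdots n_p^{x_p}},
\qquad \epsilon_j\in\mu_N,\quad (x_p,\epsilon_p)\neq(1,1),
\]
of weight $\sum x_j$ and depth $p$. We work with their motivic lifts $\zm$, and write
$t=(2\pi i)^{\mathfrak m}$.

\paragraph{Outline of the results.}
Let $\cO=\cO_N[1/N]$ if $N\ne6$, and $\cO=\cO_6$ if $N=6$. Let
$\cH=\bigoplus\cH_n$ be the ring of effective motivic periods of the category
$\MT(\cO)$ of mixed Tate motives, where for $N=2$ we keep only the real periods. It is
an algebra over $\Lambda=\Q[t]$ if $N>2$, and over $\Lambda=\Q[t^2]$ if $N=2$. Set
\[
W=\begin{cases}\{1,3,5,\dots\}&N=2,\\ \{1,2,3,\dots\}&N=3,4,8,\\
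\{2,3,4,\dots\}&N=6,\end{cases}
\qquad
E=\begin{cases}\{1\}&N\neq8,\\ \{\pm1\}&N=8.\end{cases}
\]
A word $v=(x_1,\epsilon_1)\cdots(x_p,\epsilon_p)$ in the alphabet $A=W\times E$ has
\emph{weight} $\sum x_j$ and \emph{depth} $p$. It defines
\[
b_v=\zm(x_1,\dots,x_p;\epsilon_1,\dots,\epsilon_{p-1},\epsilon_p\xi),
\qquad b_\emptyset=1 .
\]
A descent from $\cO$ to a subring $\cO'$ is encoded by the subset $W'\subset W$ of
those $r$ for which $K_{2r-1}(\cO')\otimes\Q\ne0$. The descents of \cite{Gl} are the
following.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
N&2,3,4,6,8&3,4,8&3,4&8\\ \hline
\cO'&\Z&\Z[1/P]&\cO_N&\cO_4[1/2]\\ \hline
W'&\{3,5,7,\dots\}&\{1,3,5,\dots\}&\{2,3,4,\dots\}&\{1,2,3,\dots\}
\end{array}
\end{equation}
The \emph{level} $\ell(v)$ is the number of letters of $v$ outside $W'\times\{1\}$.

Let $\cB$ be the family of the products $b_vt^s$ with $t^s\in\Lambda$. Such a product
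has the depth and the level of $v$. We write $\cB_{n,p,i}$ for the part of total
weight $n$, depth $p$ and level $i$; an index may be replaced by an inequality, or by
a dot if it is unrestricted. The ring $\cH$ carries the depth filtration
$\cF^D_\bullet$ (\S\ref{sec:depth}) and the motivic level filtration $\cF_\bullet$ of
the descent (\S\ref{sec:level}). Put $\cH^{\ge i}=\cH/\cF_{i-1}\cH$.

\begin{theom}[Glanois]
Fix a descent and integers $n,p,i\ge0$.
\begin{itemize}
\item[(i)] The space $\cF^D_p\cH_n^{\ge i}$ has basis $\cB_{n,\le p,\ge i}$.
\item[(ii)] The spaces $\cH^{\ge i}_n$ and $\gr^D_p\cH_n^{\ge i}$ have bases
$\cB_{n,\cdot,\ge i}$ and $\cB_{n,p,\ge i}$. In the second basis, every motivic
multiple zeta value of weight $n$ and depth $p$ has coordinates in $\ZP$.
\item[(iii)] For $x\in\cB_{n,p,\le i}$ there is a unique
$\cl_i(x)\in\langle\cB_{n,\le p,\ge i+1}\rangle_\Q$ with $x+\cl_i(x)\in\cF_i\cH_n$.
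The following exact sequences are split and isomorphic:
\begin{gather*}
0\to\langle\cB_{n,\cdot,\le i}\rangle_\Q\to\langle\cB_n\rangle_\Q\to
\langle\cB_{n,\cdot,\ge i+1}\rangle_\Q\to0,\\
0\to\cF_i\cH_n\to\cH_n\to\cH_n^{\ge i+1}\to0 .
\end{gather*}
\item[(iv)] The elements $x+\cl_i(x)$, $x\in\cB_{n,\cdot,\le i}$, are a basis of
$\cF_i\cH_n$.
\item[(v)] Those with $x\in\cB_{n,\cdot,i}$ give a basis of
$\gr_i\cH_n=\cF_i\cH_n/\cF_{i-1}\cH_n$.
\end{itemize}
\end{theom}

Here is the method. The motivic Lie algebra is free on generators $\sigma_a$, $a\in A$.
For a word $u$, let $\sigma_u$ be the corresponding product of generators. If $u$ and
$v$ have the same weight and depth, then $\sigma_ub_v$ is a rational number, and
Proposition~\ref{prop:key} gives it modulo $P$ in closed form. For $N\neq8$ the matrix
$(\sigma_ub_v)$ is unitriangular modulo $P$, so all its principal minors are units.
Passing to $\cH^{\ge i}$ amounts to keeping the rows and columns of level $\ge i$,
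which proves the theorem. For $N=8$ one more paragraph treats the diagonal blocks.

The only earlier proof of the full theorem known to us is that of \cite{Gl}, also
given in \cite{Gl2}. It expands Goncharov's coaction into six kinds of terms and
inverts one derivation step at a time, by a triple induction on weight, depth and
level. At each step, the terms which leave the family are expanded again with the
integrality statement of the previous step. None of this is needed below: there is no
explicit coaction formula, no stability property of $\cB$, and no induction carrying
bases or lattices from one quotient to the next. The five values of $N$ are treated
together.

The arithmetic idea is not ours. Deligne \cite{De} observed that, modulo $P$ and some
of the letters, the depth-graded Ihara bracket becomes the ordinary bracket; see also
Wojtkowiak \cite{Wo}. Proposition~\ref{prop:key} is this observation applied to
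products of generators, and for $i=0$ our argument is a variant of his. The linearised
Ihara action on words is used by Brown \cite{Br2}, and for $N=2,3,4$ by Li \cite{Li}.
The $f$-alphabet is used as in \cite{Br1}. Hirose \cite{Hi} studies the same matrix,
as an iterated coproduct, to extend the case $i=0$ to all powers of $2$ and $3$. What
we add is that every level of every descent can be read from this one matrix, through
its principal submatrices (Lemma~\ref{lem:minor}).

As in \cite{Gl}, the case $i=0$ has two consequences.

\begin{coro}[Deligne]\label{cor:De}
The family $\cB$ is a basis of $\cH$. The ring $\cH$ is spanned by motivic multiple
zeta values, and the unipotent motivic Galois group acts faithfully on the fundamental
groupoid.
\end{coro}

\begin{coro}[Glanois]\label{cor:desc}
The elements $x+\cl_0(x)$, $x\in\cB_{n,\cdot,0}$, are a basis of the effective motivic
periods of weight $n$ of $\MT(\cO')$ (the real ones if $N=2$).
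\end{coro}

\noindent\textsc{Remarks.} Three conventions are made explicit here, since the
statement is false without them.
\begin{itemize}
\item[$\cdot$] The element $t$ has depth $0$, as it does in $\cB$.
\item[$\cdot$] For $N=6$, the multiple zeta values meant are the unramified ones of
\cite[\S4.4.4]{Gl}: the products $\epsilon_j\cdots\epsilon_p$ lie all in $\{1,\xi\}$ or
all in $\{1,\xi^{-1}\}$. Arbitrary sixth roots cannot be allowed, because
$\zm(1;-1)\notin\cH$ and $\zm(2;\xi^2)\equiv\frac23\zm(2;\xi)$ modulo $t$.
\item[$\cdot$] For $N=8$, a letter with $x_j\notin W'$ and $\epsilon_j=-1$ counts once
in the level.
\end{itemize}

\paragraph{\textsc{Contents.}}
Sections 2 and 3.1 state the three standard facts that we use, labelled (A), (B) and
(C). They are also the starting point of \cite{Gl}, and no result of that paper is
used. Section 3.2 computes the matrix. Section 4 deduces the theorem, and the appendix
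works out a small case.

\section{\textsc{Motivic periods and the fundamental groupoid}}

\paragraph{Mixed Tate motives.}
Let $\mathcal U$ be the pro-unipotent part of the Tannaka group of $\MT(\cO)$ for the
canonical fibre functor $\omega$, and let $\fu=\bigoplus_{r\ge1}\fu_r$ be its graded
Lie algebra. The ring $\cA$ of functions on $\mathcal U$ is the graded dual of the
enveloping algebra of $\fu$. Elements of $\fu_r$ act $\Lambda$-linearly on $\cH$ and
lower the weight by $r$.

\begin{itemize}
\item[(A)] \emph{The space $\fu_r^{\rm ab}$ is dual to $K_{2r-1}(\cO)\otimes\Q$, and
homogeneous lifts of a basis of $\fu^{\rm ab}$ generate $\fu$ freely. There is a
non-canonical $\fu$-equivariant isomorphism of graded $\Lambda$-algebras
$\cH\cong\cA\otimes\Lambda$.}
\end{itemize}
See \cite[\S2]{DG}, and \cite[\S2]{Br1}, \cite{Br3} for the formulation with motivic
periods. We fix such an isomorphism. The counit of $\cA$ then gives a graded
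$\Lambda$-linear retraction $\kappa:\cH\to\Lambda$.

\paragraph{Fundamental groupoid.}
Let ${}_a\Pi_b$, for $a,b\in\{0\}\cup\mu_N$, be the $\omega$-realisation of the motivic
torsor of paths from $a$ to $b$ on $\mathbb G_m\setminus\mu_N$, with the usual
tangential base points. Let $e_0$ and $e_\alpha$ be letters dual to $dz/z$ and
$dz/(\alpha-z)$. Words are read in the direction of the path.

\begin{itemize}
\item[(B)] \emph{This groupoid is defined in $\MT(\cO_N[1/N])$. Each ${}_a\Pi_b$ is the
scheme of group-like series in $e_0$ and the $e_\alpha$, and composition of paths is the
product of series. The unipotent motivic Galois group respects composition, fixes $e_a$
in $\operatorname{Lie}\,{}_a\Pi_a$, and commutes with the rotations
${}_a\Pi_b\to{}_{\alpha a}\Pi_{\alpha b}$, $e_c\mapsto e_{\alpha c}$, for
$\alpha\in\mu_N$.}
\end{itemize}
See \cite[\S5]{DG}. Put $\Sigma=\mu_N$ if $N\ne6$ and $\Sigma=\{1,\xi^{-1}\}$ if $N=6$.
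From now on we keep only the base points and letters indexed by $\{0\}\cup\Sigma$, and
set the other letters to zero. For $N=6$ this gives the groupoid of
$\mathbb G_m\setminus\Sigma$. It lies in $\MT(\cO_6)$, because the differences of
$0,1,\xi^{-1}$ are units \cite{De,DG}.

\paragraph{Motivic iterated integrals.}
A word $w$ in the letters $e_a$ is a function on ${}_0\Pi_1$. Together with the
straight path, it defines a motivic period $\Imot(w)\in\cH$, whose weight is the length
of $w$. One has $\Imot(e_0^k)=0$ for $k>0$, $\Imot(e_1)=0$, and
\begin{equation}\label{eq:mzv}
\zm(x_1,\dots,x_p;\epsilon_1,\dots,\epsilon_p)
=\Imot\bigl(e_{\beta_1}e_0^{x_1-1}\cdots e_{\beta_p}e_0^{x_p-1}\bigr),
\qquad\beta_j=(\epsilon_j\cdots\epsilon_p)^{-1}.
\end{equation}
We use the generating series $\bZ=\sum_w\Imot(w)\,w$, on whose coefficients $\fu$ acts.

\section{\textsc{Depth and Galois action}}

\subsection{\textsc{Depth filtration}}\label{sec:depth}

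The depth of $w$ is its number of letters other than $e_0$. Let $\cF^D_p\cH$ be the
$\Lambda$-span of the $\Imot(w)$ with $w$ of depth $\le p$. Quotients of $\cH$ receive
the image filtration.

\paragraph{Depth one.}
The last fact describes the cyclotomic elements of $K$-theory. It goes back to Borel
and Beilinson; see \cite[Th\'eor\`eme 6.8]{DG}.

\begin{itemize}
\item[(C)] \emph{If $r\notin W$ then $K_{2r-1}(\cO)\otimes\Q=0$. If $r\in W$, there are
classes $z_r(\eta)\in K_{2r-1}(\cO)\otimes\Q$, $\eta\in\mu_N$, such that
$\sigma\zm(r;\eta)=\langle\sigma,z_r(\eta)\rangle$ for $\sigma\in\fu_r$. The
$z_r(\epsilon\xi)$, $\epsilon\in E$, form a basis. Moreover $z_1(1)=0$ and
\[
z_r(\eta^{-1})=(-1)^{r-1}z_r(\eta),\qquad
z_r(\eta)=d^{\,r-1}\sum_{\theta^d=\eta}z_r(\theta)
\quad\bigl(d\mid N,\ \eta\in\mu_{N/d},\ (r,\eta)\ne(1,1)\bigr).
\]}
\end{itemize}

By (A) and (C) we can choose free generators $\sigma_a\in\fu_r$ of $\fu$, indexed by
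$a=(r,\theta)\in A$, such that
\begin{equation}\label{eq:gen}
\sigma_{(r,\theta)}\zm(r;\eta\xi)=c_\theta(\eta)\quad(\eta\in E),
\qquad\text{where}\quad c_1(1)=1,\quad c_1(-1)=0,\quad c_{-1}(\eta)=\eta .
\end{equation}
In the notation of \cite{Gl}, $\sigma_{(r,1)}$ is $D_r^{\xi}$, and for $N=8$,
$\sigma_{(r,-1)}$ is $D_r^\xi-D_r^{-\xi}$.

\begin{lemm}\label{lem:one}
Let $a=(r,\theta)\in A$ and $\alpha,\beta\in\Sigma$. Then
$\sigma_a\zm(r;\alpha/\beta)$ lies in $\ZP$, and in $P\ZP$ if $\alpha/\beta\in E$.
\end{lemm}

\begin{proof}
Write $z=z_r$, and let $L$ be the $\ZP$-span of the $z(\epsilon\xi)$, $\epsilon\in E$.
By \eqref{eq:gen} it suffices to show that $z(\alpha/\beta)\in L$, and that
$z(\epsilon)\in PL$ for $\epsilon\in E$. The primitive $N$-th roots of unity are the
$(\epsilon\xi)^{\pm1}$, so their classes lie in $L$.

Let $N\neq6$. Distribution with $d=P$ gives $z(\eta)\in L$ for all $\eta\ne1$, going
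down from the roots of largest order. If $r=1$ then $z(1)=0$, and otherwise
\[
(1-P^{r-1})\,z(1)=P^{r-1}\sum_{\eta\in\mu_P\setminus\{1\}}z(\eta)\in PL .
\]
For $N=8$ we also have $z(-1)=2^{r-1}\bigl(1+(-1)^{r-1}\bigr)z(\xi^2)\in2L$.

Let $N=6$, so that $r\ge2$ and $\alpha/\beta\in\{1,\xi,\xi^{-1}\}$. Distribution with
$(d,\eta)=(2,1)$ and $(3,-1)$ gives
\[
(1-2^{r-1})(1-3^{r-1})\,z(1)=6^{r-1}\bigl(z(\xi)+z(\xi^{-1})\bigr).
\]
Since $0<2^{r-1}-1<3^{r-1}$, it follows that $z(1)\in3L$.
\end{proof}

\subsection{\textsc{Galois action}}

Consider the Lie polynomials
\[
y_r(\beta)=[\cdots[[e_\beta,e_0],e_0],\dots,e_0]
=\sum_{k}(-1)^k\binom{r-1}{k}e_0^k\,e_\beta\,e_0^{r-1-k}.
\]
The next lemma is the infinitesimal form of Ihara's formula (cf.\ \cite[\S5]{DG}). We
derive it from (B) in order to fix the conventions.

\begin{lemm}\label{lem:ihara}
Let $\sigma\in\fu_r$. There are polynomials $g_\alpha$, $\alpha\in\Sigma$, homogeneous
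of degree $r$, with
\begin{equation}\label{eq:g}
g_\alpha=\sum_{\beta\in\Sigma}\sigma\zm(r;\alpha/\beta)\,y_r(\beta)
+(\text{depth}\ge2),
\end{equation}
such that $\sigma\bZ=\rho(\bZ)$. Here $\rho(S)=\delta(S)+Sg_1$, and $\delta$ is the
derivation with $\delta(e_0)=0$ and $\delta(e_\alpha)=[g_\alpha,e_\alpha]$.
\end{lemm}

\begin{proof}
Let $N\ne6$. Let $\sigma_{ab}$ be the operator on series which is transposed to the
action of $\sigma$ on the functions on ${}_a\Pi_b$. By definition
$\sigma\bZ=\sigma_{01}(\bZ)$, and (B) gives
\[
\sigma_{ac}(ST)=\sigma_{ab}(S)\,T+S\,\sigma_{bc}(T),\qquad\sigma_{aa}(e_a)=0 .
\]
Put $\delta=\sigma_{00}$ and $g_\alpha=\sigma_{0\alpha}(1)$. Then $\delta$ is a
derivation and $\sigma_{\alpha0}(1)=-g_\alpha$. Writing $e_\alpha=1\cdot e_\alpha\cdot1$
along $0\to\alpha\to\alpha\to0$ gives $\delta(e_\alpha)=[g_\alpha,e_\alpha]$. Writing
$S=S\cdot1$ along $0\to0\to1$ gives $\sigma_{01}=\rho$.

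As a tangent vector at $1$, the element $g_1$ is a Lie polynomial. It is the part of
degree $r$ of $\sigma\bZ$. So it has no term of depth $0$, and its part of depth $1$ is
a combination of the $y_r(\beta)$, in which $y_r(\beta)$ has the coefficient
$\sigma\Imot(e_\beta e_0^{r-1})=\sigma\zm(r;1/\beta)$. This is \eqref{eq:g} for
$\alpha=1$, and rotation gives it for all $\alpha$.

For $N=6$, apply this argument with all of $\mu_6$ to a lift of $\sigma$ to the Lie
algebra of $\MT(\cO_6[1/6])$, then set $e_\beta=0$ for $\beta\notin\Sigma$.
\end{proof}

For a word $u=a_1\cdots a_p$ in $A$, put
$\sigma_u=\sigma_{a_1}\circ\dots\circ\sigma_{a_p}$.

\begin{prop}\label{prop:key}
Let $u=(r_1,\theta_1)\cdots(r_p,\theta_p)$ have weight $n$.
\begin{itemize}
\item[(a)] We have $\sigma_u\bZ=G_u+(\text{depth}>p)$, where $G_u$ is a polynomial with
coefficients in $\ZP$, homogeneous of degree $n$ and of depth $p$.
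\item[(b)] Let $v=(x_1,\epsilon_1)\cdots(x_p,\epsilon_p)$ have weight $n$. Put
$\eta_j=\epsilon_j\cdots\epsilon_p$ and $k_j=\sum_{m<j}(x_m-r_m)$. Then, binomial
coefficients with $k_j<0$ being zero,
\begin{equation}\label{eq:key}
\sigma_ub_v\equiv\prod_{j=1}^p(-1)^{k_j}\binom{r_j-1}{k_j}\,c_{\theta_j}(\eta_j)
\pmod P .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\rho_j$ be the operator attached to $\sigma_{(r_j,\theta_j)}$ by
Lemma~\ref{lem:ihara}. The $\rho_j$ act on words and the $\sigma_a$ on coefficients, so
they commute, and $\sigma_u\bZ=\rho_p\cdots\rho_1(\bZ)$. Denote by a bar the effect of
keeping only the part of depth one of each $g_\alpha$. Then $\bar\rho_j$ raises the
degree by $r_j$ and the depth by one, while $\rho_j-\bar\rho_j$ raises the depth by at
least two. Since $\bZ=1+(\text{depth}\ge1)$, we get (a) with
$G_u=\bar\rho_p\cdots\bar\rho_1(1)$. Its coefficients are in $\ZP$ by
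Lemma~\ref{lem:one}.

(b) Work with polynomials over $\ZP$, modulo the two-sided ideal $\mathfrak a$ generated
by $P$ and the $e_\beta$ with $\beta\in\Sigma\setminus E\xi^{-1}$. We claim that
$[\bar g_\alpha,e_\alpha]\in\mathfrak a$ for all $\alpha\in\Sigma$. This is clear if
$\alpha\notin E\xi^{-1}$. If $\alpha\in E\xi^{-1}$, every term of \eqref{eq:g} of depth
one lies in $\mathfrak a$: either $\beta\notin E\xi^{-1}$, or $\alpha/\beta\in E$ and
Lemma~\ref{lem:one} applies.

Thus $\bar\delta$ takes its values in $\mathfrak a$, and each $\bar\rho_j$ is, modulo
$\mathfrak a$, right multiplication by the corresponding $\bar g_1$. By \eqref{eq:g} and
\eqref{eq:gen},
\[
G_u\equiv Y_1\cdots Y_p\pmod{\mathfrak a},\qquad
Y_j=\sum_{\eta\in E}c_{\theta_j}(\eta)\,y_{r_j}\bigl((\eta\xi)^{-1}\bigr).
\]
By (a), $\sigma_ub_v$ is the coefficient in $G_u$ of the word \eqref{eq:mzv} with
$\beta_j=(\eta_j\xi)^{-1}\in E\xi^{-1}$. In this word $e_{\beta_j}$ is preceded by
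$x_1+\dots+x_{j-1}$ letters. In $Y_1\cdots Y_p$, the first $j-1$ factors supply
$r_1+\dots+r_{j-1}$ of them. So the factor $Y_j$ must contribute its monomial
$e_0^{k_j}e_{\beta_j}e_0^{r_j-1-k_j}$, which gives \eqref{eq:key}.
\end{proof}

\noindent\texttt{Nota Bene:} For $N=6$, the proofs of the two lemmas and of part (a)
hold without change for $\Sigma=\{1,\xi\}$. Formula \eqref{eq:top} below, and hence the
integrality in (ii), therefore cover both unramified families of the introduction.

\section{\textsc{The descents}}

\subsection{\textsc{Level filtration}}\label{sec:level}

\begin{defi}[{\cite[\S4.1]{Gl}}]
Set $\cF_i\cH=0$ for $i<0$. For $i\ge0$, let $\cF_i\cH$ be the largest $\fu$-stable
subspace of $\cH$ which every $\sigma_a$ with $\ell(a)=1$ sends into $\cF_{i-1}\cH$.
\end{defi}

The $\sigma_u$ are a basis of the enveloping algebra of $\fu$. By (A), the map
\[
\cH\longrightarrow\bigoplus_u\Lambda f_u,\qquad
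h\longmapsto\sum_u\kappa(\sigma_uh)\,f_u,
\]
is an isomorphism of graded $\Lambda$-modules, where $f_u$ is a symbol with the weight
of $u$. We identify the two sides. Then $\sigma_af_{ua}=f_u$, and $\sigma_af_u=0$ if $u$
does not end in $a$. It follows that
\begin{equation}\label{eq:level}
\cF_i\cH=\bigoplus_{\ell(u)\le i}\Lambda f_u,\qquad\text{and so}\qquad
\cH^{\ge i}=\bigoplus_{\ell(u)\ge i}\Lambda f_u .
\end{equation}
Indeed, the spaces $\bigoplus_{\ell(u)\le i}\Lambda f_u$ have the defining property, so
they are contained in the $\cF_i\cH$. Conversely, $\sigma_u$ kills $\cF_i\cH$ when
$\ell(u)>i$, so the coordinate along $f_u$ vanishes on $\cF_i\cH$.

\subsection{\textsc{Results}}

In the next two statements $W'$ may be any subset of $W$, and the $\sigma_a$ any
generators satisfying \eqref{eq:gen}. Let $A_{n,p}^{\ge i}$ be the set of words of
weight $n$, depth $p$ and level $\ge i$.

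\begin{lemm}\label{lem:minor}
The square matrix $M^{\ge i}_{n,p}=(\sigma_ub_v)_{u,v\in A^{\ge i}_{n,p}}$ is invertible
over $\ZP$.
\end{lemm}

The following is the precise form of Glanois' theorem, \cite[Theorem 4.3]{Gl}.

\begin{theo}\label{thm:main}
Assertions {\rm(i)--(v)} of the introduction hold. The part of depth $p$ of $\cl_i(x)$,
for $x\in\cB_{n,p,\le i}$, has coefficients in $\ZP$. For $p\ge1$, the following map is
bijective:
\[
\partial^i_{n,p}=(\sigma_a)_{a}:\ \gr^D_p\cH_n^{\ge i}\longrightarrow
\bigoplus_{a=(r,\theta)\in A,\ r\le n}\gr^D_{p-1}\cH_{n-r}^{\ge i-\ell(a)} .
\]
\end{theo}

\subsection{\textsc{Proofs}}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
The entries lie in $\ZP$, so it is enough to prove invertibility modulo $P$. Group the
rows by $\mathbf r=(r_1,\dots,r_p)$ and the columns by $\mathbf x=(x_1,\dots,x_p)$, both
in lexicographic order. If $\mathbf x<\mathbf r$, some $k_j$ is negative and
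\eqref{eq:key} vanishes. So the matrix is triangular by blocks modulo $P$. If
$\mathbf x=\mathbf r$, all the $k_j$ are zero, and the diagonal block has entries
$\prod_jc_{\theta_j}(\eta_j)$. For $N\ne8$ this block is the single entry $1$, and we are
done.

Let $N=8$ and fix $\mathbf x$. Put $J=\{j:x_j\in W'\}$ and $d=p-i$. The rows and the
columns of the block are indexed by the sign vectors having at most $d$ entries $+1$ in
the positions of $J$. Encode a sign vector $\epsilon$ by the point
$h\in\mathbb F_2^{\,p}$ with $h_j=1$ if and only if $\eta_j=1$. This is a bijection.
With $h_{p+1}=1$, we have $\epsilon_j=1$ if and only if $h'_j:=1+h_j+h_{j+1}$ equals $1$.
Modulo $2$, the row $\theta$ is the function $\prod_{\theta_j=1}h_j$.

A non-trivial combination of the rows is thus a non-zero multilinear polynomial $Q(h)$,
of degree $\le d$ in the variables $(h_j)_{j\in J}$. Fix the other variables so that $Q$
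remains non-zero. Then $(h_j)_{j\in J}\mapsto(h'_j)_{j\in J}$ is a triangular affine
change of coordinates. So, as a function, $Q$ is also a non-zero multilinear polynomial
of degree $\le d$ in the $(h'_j)_{j\in J}$. Take one of its monomials of least degree,
and set its variables equal to $1$ and the other $h'_j$, $j\in J$, equal to $0$. At this
point $Q=1$, and the point indexes a column of the block. Hence the rows are linearly
independent.\footnote{This is the classical fact that a Hamming ball of radius $d$, in
any affine coordinates, is an information set for the Reed--Muller code of order $d$;
cf.\ \cite[Ch.~13]{MS}.}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_p\subset\cH^{\ge i}$ be the $\Lambda$-span of the $f_u$ of depth $\le p$ and
level $\ge i$. By Proposition~\ref{prop:key}(a) and \eqref{eq:level}, a word $w$ of
length $n$ and depth $p$ satisfies, in $\cH^{\ge i}$,
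\begin{equation}\label{eq:top}
\Imot(w)\in\sum_{u\in A_{n,p}^{\ge i}}\bigl(\sigma_u\Imot(w)\bigr)f_u+C_{p-1},
\qquad\sigma_u\Imot(w)\in\ZP .
\end{equation}
In particular $\cF^D_p\cH^{\ge i}\subset C_p$.

(i), (ii). By \eqref{eq:top}, the matrix of $(b_v)_{v\in A^{\ge i}_{n,p}}$ on
$(f_u)_{u\in A^{\ge i}_{n,p}}$ in $C_p/C_{p-1}$ is $M^{\ge i}_{n,p}$. By
Lemma~\ref{lem:minor}, these two families are bases of the same $\ZP$-lattice. This
lattice contains the class of every $\Imot(w)$ of weight $n$ and depth $p$, again by
\eqref{eq:top}. Letting $n$ vary, the $b_v$ of depth $p$ and level $\ge i$ are a
$\Lambda$-basis of $C_p/C_{p-1}$. So those of depth $\le p$ are a $\Lambda$-basis of
$C_p$. They lie in $\cF^D_p\cH^{\ge i}$, which is therefore equal to $C_p$. Taking the
parts of weight $n$ gives (i) and (ii).

(iii), (iv). By (i) at level $i+1$, the class of $-x$ in $\cH_n^{\ge i+1}$ is a unique
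combination of $\cB_{n,\le p,\ge i+1}$. This is $\cl_i(x)$, and its part of depth $p$ is
integral by (ii). Also by (ii), $\cB_n$ is a basis of $\cH_n$, and
$\langle\cB_{n,\cdot,\ge i+1}\rangle_\Q$ is a complement of $\cF_i\cH_n$. Consider the
automorphism of $\cH_n$ which fixes $\cB_{n,\cdot,\ge i+1}$ and sends
$x\in\cB_{n,\cdot,\le i}$ to $x+\cl_i(x)$. It maps
$\langle\cB_{n,\cdot,\le i}\rangle_\Q$ into $\cF_i\cH_n$ and fixes a complement of both
spaces, so it maps the first onto the second. It thus identifies the two split
sequences, and gives the basis in (iv).

(v). The space $\gr_i\cH_n$ is the kernel of $\cH_n^{\ge i}\to\cH_n^{\ge i+1}$. By (ii),
the $x+\cl_i(x)$ with $x\in\cB_{n,\cdot,i}$, together with $\cB_{n,\cdot,\ge i+1}$, are a
basis of $\cH_n^{\ge i}$. The former lie in the kernel, and the latter map to a basis of
$\cH_n^{\ge i+1}$.

Finally, since $\cF^D_p\cH^{\ge i}=C_p$, the map $\partial^i_{n,p}$ sends $t^sf_{ua}$ to
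$t^sf_u$ in the summand $a$. This is a bijection between bases.
\end{proof}

\subsection{\textsc{Level zero in each case}}

\begin{proof}[Proof of Corollary~\ref{cor:De}]
The first assertion is (ii) for $i=0$. By the shuffle product, the $\Imot(w)$ span a
subalgebra of $\cH$. It contains $\Lambda$: we have $t^2=-24\,\zm(2;1)$, the difference
$\zm(1;\xi)-\zm(1;\xi^{-1})$ is a non-zero rational multiple of $t$ for $N=3,4,8$, and
$t=6\,\zm(1;\xi)$ for $N=6$. It also contains the $b_v$, so it is $\cH$. An element of
$\mathcal U$ acting trivially on ${}_0\Pi_1$ therefore acts trivially on
$\cH\cong\cA\otimes\Lambda$, and is the identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:desc}]
Let $\cO'$ be as in \eqref{eq:table}, and let $\fu'$ be the Lie algebra of $\MT(\cO')$,
also free. For $r\in W'$, the space $K_{2r-1}(\cO')\otimes\Q$ is the line spanned by
$\sum_{\epsilon\in E}z_r(\epsilon\xi)$. For $N\neq8$ this holds by dimension. For $N=8$
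the sum is $2^{1-r}z_r(\xi^2)$, which spans $K_{2r-1}(\cO_4[1/2])\otimes\Q$.

By \eqref{eq:gen}, the map $\fu\to\fu'$ thus sends the generators of level $0$ to free
generators of $\fu'$, and those of level $1$ into $[\fu',\fu']$. We subtract from the
latter suitable brackets of the former, so that they map to $0$. This does not affect
\eqref{eq:gen}, and it is the choice of generators understood for a descent. The
generators of level $1$ then generate the ideal $\mathfrak k=\ker(\fu\to\fu')$, and
\[
\cF_i\cH=\{h\in\cH:\ \mathfrak k\,h\subset\cF_{i-1}\cH\}.
\]
So the filtration depends only on $\cO'$. In particular
$\cF_0\cH=\cH^{\mathfrak k}$, which consists of the elements of $\cH$ that are periods
of $\MT(\cO')$. Now apply (iv) with $i=0$.
\end{proof}

\noindent\textsc{Remark.} If $N>2$ and $\cO'\subset\Q$, then
$\cF_0\cH=\cH'\oplus t\cH'$, where $\cH'$ is the ring of real effective periods of
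$\MT(\cO')$. For $\cO'=\Z$ this is the ring of motivic multiple zeta values \cite{Br1}.
The components in $\cH'$ of the $b_v+\cl_0(b_v)$ with $\ell(v)=0$ are a
$\Q[t^2]$-basis of $\cH'$, because they give a basis of
$\cF_0\cH/t\cF_0\cH=\cH'/t^2\cH'$.

\appendix
\section{An example in depth two}

Take $N=2$ and $\cO'=\Z$, and drop the signs from the letters of $A$. Put
$\lambda_s=\sigma_s\zm(s;1)$, so that $\lambda_1=0$, $\lambda_3=-4/3$ and
$\lambda_5=-16/15$. Expanding $G_{(r,s)}=\bar\rho_2\bar\rho_1(1)$, one finds that
$\sigma_r\sigma_s\,b_{(x_1,x_2)}$ is the coefficient of $X^{x_1-1}Y^{x_2-1}$ in
\[
X^{r-1}(Y-X)^{s-1}+\lambda_s\,Y^{r-1}\bigl(X^{s-1}-(Y-X)^{s-1}\bigr).
\]
In weight $6$, with the words in the order $(1,5),(3,3),(5,1)$, this gives
\[
M^{\ge0}_{6,2}=\begin{pmatrix}31/15&62/5&1\\4/3&1&1\\0&0&1\end{pmatrix}
\equiv\begin{pmatrix}1&0&1\\0&1&1\\0&0&1\end{pmatrix}\pmod2,
\]
in agreement with \eqref{eq:key}. The words of level $\ge1$ are $(1,5)$ and $(5,1)$. In
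these two rows, the second column is $6$ times the first. No $f_u$ of depth one occurs in
even weight, so $b_{(3,3)}-6\,b_{(1,5)}\in\cF_0\cH$. This recovers the first example in
the appendix of \cite{Gl}.

\end{document}
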